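\documentclass[aps,amsmath,amssymb,nofootinbib,10pt]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{The distribution behind Cauchy's formula: power laws and an Airy
crossover for surface to surface walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the distribution of the lengths $n$ of random walks that enter a
convex body of linear size $N$ and stop on leaving it. For every unbiased
lattice walk of finite range and every convex body, the distribution,
averaged over one period of the walk, decays as $n^{-3/2}$ with an explicit
amplitude throughout $1\ll n\ll N^2$. In a cube this law survives a bias
along one axis for $n\ll N$. In a smooth body of positive curvature any bias
replaces it by a new law, $n^{-2}$. The distribution then passes through a
minimum at $n$ of order $N^{2/3}$ and rises to join that of Cauchy's straight
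chords. We obtain the whole crossover in terms of the area under a Brownian
excursion. All results are proved as local limit theorems.
\end{abstract}

\maketitle

%%%\section{Introduction}

Cauchy's work on the projections of convex bodies~\cite{cauchy} gave rise to
a formula now used in neutron transport, acoustics and stereology: the mean
chord of a body is a fixed multiple of the ratio of its volume to its
surface. The formula remains true when the chord is replaced by the path of a
scattered particle or of an insect~\cite{bardsley,blanco,mazzolo}, and even by
a general random curve~\cite{binzoni}. On a lattice it is a consequence of
Kac's recurrence theorem~\cite{kac,condamin}. This robustness also means that
the mean says little about the motion or the shape. For such information one
has to look at the distribution.

Shukla and Thongjaomayum~\cite{shukla} simulated nearest neighbor walks on
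hypercubes of side $N$. They found a mean length $N$ and a distribution
decaying as $n^{-3/2}$, supported this by a heuristic reduction to one
dimension, and concluded that a bias destroys the power law. The closest
rigorous results known to us are the fluctuation theory of the half
line~\cite{spitzer} and the short time asymptotics of the heat content for
Brownian motion and L\'evy processes~\cite{berg,grzywny}. The length
distribution is a second difference of the heat content, so asymptotics of
that kind do not by themselves determine it. Matching formulas for exit times
of jump processes from large domains are given in Ref.~\cite{matching}.
Boundary layers at points where a drift is tangent to the surface are
classical for convection-diffusion equations~\cite{grasman}. Here we prove the
$n^{-3/2}$ law for arbitrary convex bodies and unbiased finite range lattice
walks, and find the law that takes its place when a biased walk meets a curved
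surface. To our knowledge the latter is new even at a heuristic level.

%%%\section{Results}

Let $Z_k=X_1+\dots+X_k$ be a walk in $\mathbb R^d$ with independent,
identically distributed steps. We assume $|X|\le\ell$, with mean $\mu$ and
positive definite covariance $\Sigma$, and write
$\sigma^2(\nu)=\nu\cdot\Sigma\nu$. Let $K$ be a bounded open convex set with
outer normal $\nu$, and put $\Omega=NK$. If walkers fill space with unit
density, the flux of those that enter $\Omega$ and stay for exactly $n$ steps
is
\begin{equation}
f_N(n)=\int_{\mathbb R^d}\Prob\big(x\notin\Omega;\
x+Z_1,\dots,x+Z_n\in\Omega;\ x+Z_{n+1}\notin\Omega\big)\,dx. \tag{1}
\end{equation}
The length distribution is $P_N(n)=f_N(n)/\Phi_N$, where $\Phi_N=\sum_nf_N(n)$.
We shall see that $\Phi_N\sim\Phi N^{d-1}$ with
$\Phi=\E\int_{\partial K}(X\cdot\nu)^+dS$. Throughout, $\sim$ means that the
ratio tends to one and $\asymp$ that it stays between positive constants.

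For a lattice walk, Eq.~(1) describes a body placed uniformly at random
relative to the lattice, with each inward bond chosen in proportion to its
step probability. If $K=(0,1)^d$ and $N$ is an integer, almost every placement
gives a box of $N^d$ sites. For the isotropic walk this is the model of
Ref.~\cite{shukla}, up to the convention for counting boundary sites and the
last step. For anisotropic walks that paper chooses the inward bonds
uniformly. This changes probabilities by bounded factors and leaves the
exponents unaffected.

We prove three statements. Each holds along every sequence with
$n,N\to\infty$ in the stated range.

\medskip\noindent
(i) {\it Let $X\in\mathbb Z^d$, $d\ge1$ and $\mu=0$. Let
$q=\gcd\{k\ge1:\Prob(Z_k=0)>0\}$ be the period, and let $\bar P_N(n)$ be the
average of $P_N(n),\dots,P_N(n+q-1)$. For every $K$,}
\begin{align}
\bar P_N(n)&\sim\frac{n^{-3/2}}{2\sqrt{2\pi}\,\Phi}
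\int_{\partial K}\sigma(\nu)\,dS &&\text{if }n/N^2\to0, \tag{2}\\
\bar P_N(n)&\sim\frac{H''(t)}{\Phi N^3} &&\text{if }n/N^2\to t>0. \tag{3}
\end{align}
{\it Here $H(t)$ is the integral over $x\in K$ of the probability that Brownian
motion with covariance $\Sigma$, started at $x$, stays in $K$ up to time $t$.}

\medskip\noindent
(ii) {\it Consider the box of $N^d$ sites, $d\ge2$, and a nearest neighbor walk
with probabilities $p_{\pm i}>0$. Suppose that either $p_i=p_{-i}$ for all $i$
and $n/N^2\to0$, or this symmetry fails on exactly one axis and $n/N\to0$.
Then, without any averaging,}
\begin{equation}
P_N(n)\sim\frac{n^{-3/2}}{\sqrt{2\pi}}
\sum_{i:\,p_i=p_{-i}}\sqrt{p_i+p_{-i}}. \tag{4}
\end{equation}

The third statement is the main one. Let $d\ge2$ and $\mu\ne0$, and let
$\partial K$ be $C^2$ with positive Gauss curvature. For a unit vector
$\omega\perp\mu$, let $p(\omega)\in\partial K$ be the point with outer normal
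$\omega$. These points form the rim of $K$ as seen along the drift. Let
$\kappa(\omega)$ be the second fundamental form at $p(\omega)$ evaluated on
$\mu$, that is, $|\mu|^2$ times the normal curvature along the drift. The
shadow of $K$ is its projection on $\mu^\perp$. Let $m(d\omega)$ be the surface
measure of the boundary of the shadow, indexed by its normal. For $d=2$ it
consists of two unit masses. Finally, let $A$ be the area under a standard
Brownian excursion, which has the Airy distribution, and define
\begin{equation}
\Theta(z)=e^{-z^2/24}\,\E\,e^{zA}. \tag{5}
\end{equation}
This function is positive and continuous, $\Theta(0)=1$, and
$\Theta(z)\sim z^2/2$ as $z\to+\infty$~\cite{spencer,louchard}.

\medskip\noindent
(iii) {\it For every such body and every step distribution as above, on a
lattice or not, if $n/N\to0$ then}
\begin{equation}
P_N(n)\sim\frac{|\mu|}{2\Phi\,n^2}\int\frac{\sigma^2(\omega)}{\kappa(\omega)}\,
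\Theta\!\left(\frac{\kappa(\omega)\,n^{3/2}}{\sigma(\omega)\,N}\right)
m(d\omega). \tag{6}
\end{equation}

The two ends of this range give
\begin{equation}
P_N(n)\sim\frac{|\mu|}{2\Phi n^2}\int\frac{\sigma^2}{\kappa}\,dm
\quad(1\ll n\ll N^{2/3}),\qquad
P_N(n)\sim\frac{|\mu|\,n}{4\Phi N^2}\int\kappa\,dm
\quad(N^{2/3}\ll n\ll N). \tag{7}
\end{equation}
In between there is a minimum of order $N^{-4/3}$. The second expression is the
law of short straight chords parallel to $\mu$. Indeed, a chord traversed in
time $n$ lies at depth $y\sim\kappa n^2/8N$ below the rim, and the flux of such
chords is $|\mu|N^{d-2}\,dm\,dy$.

As an example, take the biased walk of Ref.~\cite{shukla}, with probabilities
$0.1,0.3,0.3,0.3$. For $1\ll n\ll N$ its distribution in a square is
$\sqrt{0.3/\pi}\;n^{-3/2}$. In a disc of radius $N$ it is
$\frac32n^{-2}\,\Theta\big(0.04\,n^{3/2}/(\sqrt{0.6}\,N)\big)$.

%%%\section{Theory}

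We turn to the proofs. The letters $c,C$ denote positive constants independent
of $n$ and $N$. Let $Tu(x)=\E\,u(x+X)$ act on $L^2(\Omega)$, with $u$ extended
by zero. The heat content $Q(k)=\langle1,T^k1\rangle$ is the mean volume of the
set of starting points from which $k$ steps stay in $\Omega$. Translation
invariance and inclusion-exclusion give
\begin{equation}
f_N(n)=Q(n-1)-2Q(n)+Q(n+1)=\langle1,(1-T)^2T^{n-1}1\rangle. \tag{8}
\end{equation}
Since $Q$ decays exponentially, summation gives $\Phi_N=Q(0)-Q(1)$ and the known
formula $\langle n\rangle=|\Omega|/\Phi_N$. In the box $\Phi_N=N^{d-1}$, so
$\langle n\rangle=N$ exactly for all $p_{\pm i}$.

For a compact convex set $M\ni0$ write $K\ominus M=\{x:x+M\subset K\}$. Removing
a layer of thickness $\delta$ from a convex subset of $K$ removes a volume of at
most $\delta|\partial K|$. Hence $M\mapsto|K\ominus M|$ is Lipschitz in the
Hausdorff distance, with constant $|\partial K|$. Matheron's
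formula~\cite{matheron} states that
\begin{equation}
\lim_{\delta\downarrow0}\frac{|K|-|K\ominus\delta M|}{\delta}
=\int_{\partial K}\max_{y\in M}(y\cdot\nu)\,dS. \tag{9}
\end{equation}
By convexity $Q(k)=N^d\,\E|K\ominus N^{-1}M_k|$, where $M_k$ is the convex hull
of $0,Z_1,\dots,Z_k$. The case $k=1$ gives $\Phi_N\sim\Phi N^{d-1}$.

Consider first the unbiased walks of statement (i). The Lipschitz bound and
Doob's inequality give $Q(0)-Q(k)\le CN^{d-1}\sqrt k$, together with uniform
integrability. By Donsker's theorem $M_{\lfloor\tau n\rfloor}/\sqrt n$ converges
in law to a Brownian hull, whose mean extent in direction $\nu$ is
$\sigma(\nu)\sqrt{2\tau/\pi}$. Thus for each $\tau>0$,
\begin{equation}
\begin{aligned}
Q(0)-Q(\lfloor\tau n\rfloor)&\sim N^{d-1}\sqrt{2\tau n/\pi}
\int_{\partial K}\sigma(\nu)\,dS&&(n/N^2\to0),\\
Q(\lfloor\tau n\rfloor)&\sim N^dH(\tau t)&&(n/N^2\to t).
\end{aligned}\tag{10}
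\end{equation}
The difficulty is to differentiate these relations twice. We use the numerical
range of $T$, an idea that goes back to B.~and F.~Delyon~\cite{delyon}.

By Plancherel's theorem the numerical range lies in the convex hull
$\mathcal W$ of the values of $\varphi(\theta)=\E e^{i\theta\cdot X}$. The period
$q$ is finite, because zero is a rational convex combination of the possible
steps. If $|\varphi(\theta_0)|=1$, then $e^{i\theta_0\cdot X}$ is almost surely
constant. It follows that $\varphi(\theta_0)^q=1$ and
\[
\varphi(\theta_0+\theta)=\varphi(\theta_0)
\big[1-\tfrac12\theta\cdot\Sigma\theta+O(|\theta|^3)\big].
\]
By compactness of the torus, $\mathcal W$ lies in a convex polygon in the closed
unit disc that touches the circle only at $q$th roots of unity. Therefore
$|1-\lambda^q|\le C(1-|\lambda|)$ on $\mathcal W$. For $k$ a multiple of $q$,
the rational functions $(1-\lambda^q)\lambda^k$ and
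$(1-\lambda^q)\lambda^k/(1-\lambda^k)$ consequently have no poles on
$\mathcal W$ and are bounded there by $C/k$.

The Crouzeix-Palencia theorem~\cite{crouzeix} bounds the norm of a rational
function of $T$, with no poles on the closed numerical range, by $1+\sqrt2$
times its supremum there. Since $0\le1-T^k1\le1$, we obtain
\[
\|(1-T^q)T^k\|\le\frac Ck,\qquad
\|(1-T^q)T^k1\|^2\le\frac C{k^2}\|1-T^k1\|^2
\le\frac C{k^2}\,[Q(0)-Q(k)].
\]
The functions $v_k=(1-T)T^k1$ are exit probabilities, so
$0\le v_k\le v_k+\dots+v_{k+q-1}=(1-T^q)T^k1$. Hence
$\|v_k\|^2\le CN^{d-1}k^{-3/2}$. The same holds for the functions $v_k^*$ of the
reversed walk. Let $\bar f=\Phi_N\bar P_N$, and choose the multiple $k$ of $q$
nearest to $n/3$. Then Eq.~(8) gives
\begin{equation}
q\,|\bar f(n)-\bar f(n+1)|
=\big|\langle v_k^*,(1-T^q)T^{n-1-2k}v_k\rangle\big|
\le CN^{d-1}n^{-5/2}. \tag{11}
\end{equation}
Now fix $\delta>0$ and take a multiple $j$ of $q$ with $j\sim\delta n$. By
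Eqs.~(8) and (11),
\[
Q(n)-2Q(n+j)+Q(n+2j)=\sum_{i,i'=0}^{j-1}f_N(n+1+i+i')
=j^2\big[\bar f(n)+O(\delta N^{d-1}n^{-3/2})\big].
\]
Evaluate the left side by Eq.~(10) and then let $\delta\to0$. The eigenfunction
expansion shows that $H$ is smooth with $H''>0$ for $t>0$. We obtain Eqs.~(2)
and (3).

For statement (ii), label the axes so that all but possibly the first are
unbiased, and put $\alpha=p_1+p_{-1}$. Let $Q_1$ and $Q_\perp$ be the heat
contents of the walks made of the steps along the first axis and along the
others. If $J$ is binomial with parameters $n,\alpha$, then
$Q(n)=\E[Q_1(J)Q_\perp(n-J)]$. With $\Delta$ the forward difference and the same
arguments $J$ and $n-J$,
\begin{equation}
f_N(n+1)=\E\big[\alpha^2\,\Delta^2Q_1\,Q_\perp
+2\alpha(1-\alpha)\,\Delta Q_1\,\Delta Q_\perp
+(1-\alpha)^2\,Q_1\,\Delta^2Q_\perp\big]. \tag{12}
\end{equation}
The values $|J-\alpha n|>n^{2/3}$ contribute $O(N^{d-1}e^{-cn^{1/3}})$. For the
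remaining values $Q_1\sim N$ and $Q_\perp\sim N^{d-1}$.

Convexity of the heat content gives $|\Delta Q_\perp|\le CN^{d-2}n^{-1/2}$. It
also gives $|\Delta Q_1|\le Cn^{-1/2}$ in the unbiased case, while
$|\Delta Q_1|\le1$ always. So the middle term of Eq.~(12) is
$o(N^{d-1}n^{-3/2})$ in both stated ranges. The laws of $J$ and $J+1$ differ by
$o(1)$ in total variation. We may therefore replace each unbiased second
difference by its average over two consecutive arguments and apply Eq.~(2).
This produces one term of Eq.~(4) for each unbiased axis. If the first axis is
biased, $\Delta^2Q_1(k)\le e^{-ck}$ for $k<N-1$, since so short a walk must leave
by the end where it entered. This proves (ii).

Biased walks in a curved body reduce to a problem in one dimension, which we
solve first. Let $W_k=\xi_1+\dots+\xi_k$ have independent, identically
distributed steps with mean zero, variance $\sigma^2>0$ and $|\xi|\le\ell$. For
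$a>0$ let $\tau_a$ be the first time that $a+W_k\le0$, and put
$U(a)=-\E W_{\tau_a}$. Set $U(a)=0$ for $a\le0$. For $a>0$ we have
$a\le U(a)\le a+\ell$ and, by the Markov property, $\E U(a+\xi)=U(a)$. Let
$\hat U$ be the same function for the steps $-\xi$. We need the identity
\begin{equation}
\int_0^\infty U(a)\,\Prob(\xi\ge a)\,da=\frac{\sigma^2}2. \tag{13}
\end{equation}
To prove it, integrate $\E U(a+\xi)-U(a)$ over $a<R$, where $R>\ell$. Only
$a\le0$ contributes, which gives the left side. The same integral equals
\[
\E\int_R^{R+\xi}U(y)\,dy=\frac{\sigma^2}2+\E\int_R^{R+\xi}[U(y)-y]\,dy.
\]
Since $U(y)-y$ is bounded and $\E\xi=0$, the last term averages to $O(1/R_0)$
over $R_0<R<2R_0$. Letting $R_0\to\infty$ gives Eq.~(13).

Let $\Pi_n(a,b,s)$ be the probability that
\begin{equation}
D_k=a+\frac kn(b-a)+W_k-\frac knW_n+s\,\frac{k(n-k)}n>0
\qquad\text{for all }0\le k\le n. \tag{14}
\end{equation}
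It is increasing in $a$, $b$ and $s$. The estimate that we need is the
following.

\medskip\noindent
{\it Lemma. Let $n\to\infty$, $0\le s_0\to0$, $1/r\asymp1/n+s_0^2$ and
$s=s_0+o(r^{-1/2})$. Put $z_0=2s_0\sqrt n/\sigma$. For $a,b>0$ outside a
countable set, and $a'\to a$, $b'\to b$,}
\begin{equation}
\Pi_n(a',b',s)\sim\frac{2U(a)\hat U(b)}{\sigma^2n}\,\Theta(z_0). \tag{15}
\end{equation}
{\it Moreover $\Pi_n(a',b',s)\le C/r$ for all bounded $a',b'$, uniformly over
step laws with $|\xi|\le\ell$ and $\sigma$ bounded below.}

\medskip
Related estimates for conditioned bridges are in Refs.~\cite{caravenna}, and the
opposite sign of curvature is studied in Refs.~\cite{ferrari}. Our proof runs
the walk to an intermediate height and then couples it to Brownian motion, in
the manner of Denisov and Wachtel~\cite{denisov}. Note that
$\Theta(z_0)/n\asymp1/r$, so errors $o(1/r)$ are negligible.

We begin with the Brownian analogue $\Pi^B_n$ of $\Pi_n$, in which positivity is
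required at all real times. As in Refs.~\cite{groeneboom,aldous}, the
Cameron-Martin formula turns the parabola into an area. Let $Y$ be a Brownian
bridge from $a$ to $b$ on $[0,n]$ with variance $\sigma^2$ per unit time, and
let $\phi(t)=st(n-t)/n$. Then
\[
\int\phi'^2dt=\frac{s^2n}3,\qquad
\int\phi'\,dY=-s(a+b)+\frac{2s}n\int Y\,dt .
\]
With $z=2s\sqrt n/\sigma$ this gives
\[
\Pi^B_n=\Prob(Y>0)\;e^{-s(a+b)/\sigma^2-z^2/24}\;
\E\Big[\exp\Big(\frac{2s}{n\sigma^2}\int Y\,dt\Big)\,\Big|\,Y>0\Big].
\]
Given $Y>0$, the bridge is the modulus of a three-dimensional Brownian bridge
whose end points have norms $a$ and $b$. By the triangle inequality it lies
within $\max(a,b)$ of the modulus of a bridge from $0$ to $0$, which is a
Brownian excursion. The reflection principle now yields
\begin{equation}
\Pi^B_n(a,b,s)=\big(1-e^{-2ab/(\sigma^2n)}\big)\,\Theta(z)\,
e^{O(|s|(a+b))}. \tag{16}
\end{equation}

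Put $h=r^{1/4}$. We claim that for the walk itself,
\begin{equation}
\Pi_n(a,b,s)\sim\frac{2h^2}{\sigma^2n}\,\Theta(z_0)
\qquad\text{if }a\sim h\text{ and }b\sim h. \tag{17}
\end{equation}
For $\Pi_n^B$ this follows from Eq.~(16), because $sh\to0$, $h^2/n\to0$ and
$z=z_0+o(1+z_0)$. To transfer it we use Sakhanenko's
theorem~\cite{sakhanenko}: for $p\ge2$ there is a coupling with a standard
Brownian motion $B$ such that
$\E\max_{j\le k}|W_j-\sigma B_j|^p\le C_p\,k\,\E|\xi|^p$. A bound $Ck$ remains
valid at real times if $W$ is interpolated linearly.

Apply this with $p=24$ to consecutive blocks of lengths $2^i\lceil r\rceil$. The
error on a block of length $k$ exceeds $k^{1/8}$ with probability at most
$Ck^{-2}$. Outside an event of probability $O(r^{-2})$, therefore,
\[
|W_t-\sigma B_t|\le C(r+t)^{1/8}\le C(r^{1/8}+tr^{-7/8})
\quad\text{for all }t.
\]
Couple the first half of the walk forwards and the second half backwards in this
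way. The two bridges then differ by at most $C[r^{1/8}+r^{-7/8}t(n-t)/n]$. This
amounts to changing $a,b$ by $o(h)$ and $s$ by $o(r^{-1/2})$, so monotonicity
proves Eq.~(17).

Next we find the probability of climbing from $a'$ to $h$. Let $u=Cr^{-3/8}$, so
that $uh\to0$, and let $Y_k^\pm=a'+W_k\pm uk$. For either sign, let $\rho$ be the
exit time of $Y^\pm$ from $(0,h)$ and $\chi$ the probability of leaving at the
top. Before exit, the increments of $(Y^\pm)^2$ have conditional mean at least
$\sigma^2/2$. Optional stopping gives
\[
\E Y^\pm_\rho=a'\pm u\,\E\rho,\qquad
\tfrac12\sigma^2\,\E\rho\le\E(Y^\pm_\rho)^2\le C(1+h^2\chi).
\]
Together these imply $h\chi\le C+C(uh)\,h\chi$. Hence $h\chi\le C$ and
$u\,\E\rho\to0$.

Suppose that no $W_k$ has an atom at $-a$, which excludes countably many $a$.
Then almost surely the exit is eventually at the bottom and at time $\tau_a$. By
bounded convergence, bottom exits contribute $a-U(a)+o(1)$ to $\E Y^\pm_\rho$.
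Top exits contribute $h\chi+o(1)$. We conclude that
\begin{equation}
h\chi\to U(a). \tag{18}
\end{equation}
By the Berry-Esseen theorem, each stretch of $\lceil h^2\rceil$ steps ends the
stay in $(0,h)$ with probability bounded below. So
$\Prob(\rho>r^{3/4})\le Ce^{-cr^{1/4}}$. The same statements hold for the walk
read backwards from $b'$, with $\hat U(b)$ in place of $U(a)$.

We now join the pieces. By Hoeffding's inequality, $|W_n|\le r^{1/8}\sqrt n$
except with probability $2e^{-cr^{1/4}}$. On that event
$|D_k-D_{k-1}-\xi_k|\le u$ for a suitable constant in $u$. Thus
$Y^-_k\le D_k\le Y^+_k$, and likewise from the other end. If $D$ stays positive,
both processes $Y^+$ leave at the top, at times when $D\le h+\ell+1$.
Conversely, if both processes $Y^-$ leave at the top, $D$ stays positive until
those times and is then at least $h$.

Up to probability $o(1/r)$, each end piece uses at most $r^{3/4}=o(n)$ steps. The
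two pieces then involve disjoint steps, and given both of them the $n'\sim n$
middle steps retain their original law. Since $D_k-W_k+sk^2/n$ is affine in $k$,
the middle piece is again of the form (14), with parameter $sn'/n$. By
monotonicity in the end points and Eq.~(17), both the upper and the lower bound
for $\Pi_n(a',b',s)$ equal
\[
(1+o(1))\,\frac{U(a)}h\,\frac{\hat U(b)}h\,
\frac{2h^2}{\sigma^2n}\,\Theta(z_0)+o(1/r).
\]
This is Eq.~(15). Using $h\chi\le C$ in place of Eq.~(18) gives the uniform
bound, and the lemma is proved.

We can now prove statement (iii). The right side of Eq.~(6) is asymptotically
unchanged by $n\to n+1$, so we compute $f_N(n+1)$. Let the interior points be
$x+Z_0,\dots,x+Z_n$, with $Z_0=0$, and let $Z_{-1}=-X_0$ account for the entering
step. Put
\[
r=\min(n,N^2/n^2),\qquad \epsilon=n^{-1/3}+n/N,\qquad
G_0=\{|Z_n-n\mu|\le n^{2/3}\}.
\]
Any contributing $x$ lies within $\ell$ of $\partial\Omega$. Paths outside $G_0$
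therefore contribute $O(N^{d-1}e^{-cn^{1/3}})$, which is negligible.

On $G_0$ the contributing points lie near the rim. Both $x$ and $x+Z_n$ are
within $\ell$ of $\partial\Omega$, and the signed distance to $\partial\Omega$
has Hessian $O(1/N)$ nearby. So the normal $\nu$ at the boundary point nearest to
$x$ satisfies $|\nu\cdot Z_n|\le C(1+n^2/N)$, and hence
$|\nu\cdot\mu|\le C\epsilon$. Since the Gauss map is a $C^1$ diffeomorphism, $x$
is within $C\epsilon N$ of the rim of $\Omega$. In this region we write
\[
x=Np(\omega)+t\mu-y\omega,\qquad |t|,|y|\le\sqrt\epsilon\,N .
\]
The support function of the shadow is a restriction of that of $K$, so the shadow
is also $C^2$ with positive curvature, and $(\omega,y)$ are its normal
coordinates. The representation is therefore unique, and
$dx=(1+o(1))\,|\mu|N^{d-2}\,m(d\omega)\,dt\,dy$.

Fix $\omega$. Near $p(\omega)$ the body $K$ consists of the points
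$p(\omega)+\zeta-y\omega$ with $\zeta\perp\omega$ and $y>g(\zeta)$. Here $g(0)=0$,
$\nabla g(0)=0$ and $\mu\cdot\nabla^2g(0)\mu=\kappa$, and $\nabla^2g$ is
continuous uniformly in $\omega$. Decompose $Z_k=\zeta_k-W_k\omega$ with
$\zeta_k\perp\omega$. Because $\omega\perp\mu$, the steps $\xi_k=-\omega\cdot X_k$
of $W$ have mean zero and variance $\sigma^2(\omega)$. The point $x+Z_k$ is in
$\Omega$ exactly when its depth
\[
d_k=y+W_k-\Gamma_t(\zeta_k),\qquad
\Gamma_t(\zeta)=Ng\big((t\mu+\zeta)/N\big),
\]
is positive. We must integrate the probability of the event $E$ that
$d_0,\dots,d_n>0$ while $d_{-1}\le0$ and $d_{n+1}\le0$. From here on, all error
terms in statements about a path are deterministic and uniform in $\omega$.

The main step is to replace $(t,y)$, separately for each path in $G_0$, by the end
depths $(a,b)=(d_0,d_n)$. On $E$ these lie in $(0,2\ell]$. Since
$\zeta_n=n\mu+O(n^{2/3})$,
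\[
\frac{\partial(a-b)}{\partial t}
=\mu\cdot\Big[\nabla g\Big(\frac{t\mu+\zeta_n}N\Big)
-\nabla g\Big(\frac{t\mu}N\Big)\Big]=(\kappa+o(1))\,\frac nN .
\]
So the map is one to one, with this Jacobian. At $t=0$ we have
$a-b=-W_n+O(n^2/N)$. Every $(a,b)\in(0,2\ell]^2$ is therefore attained, at a point
with
\begin{equation}
\frac{|t|}N\le C\Big(\frac{|W_n|+1}n+\frac nN\Big)\le C\epsilon \tag{19}
\end{equation}
and $|y|\le C(1+\epsilon^2N)$, inside the coordinate range. Consequently
\begin{equation}
f_N(n+1)=(1+o(1))\,\frac{|\mu|N^{d-1}}n\int\frac{m(d\omega)}{\kappa}
\int_0^{2\ell}\!\!\int_0^{2\ell}\Prob(E\cap G_0)\,da\,db
+o(N^{d-1}n^{-2}), \tag{20}
\end{equation}
where $t$ and $y$ are now functions of $a$, $b$ and the path. This change of
variables produces a bridge without any conditioning, which is why (iii) needs no
aperiodicity assumption.

To identify the bridge, let $G\subset G_0$ be the event that
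$|Z_n-n\mu|\le r^{1/8}\sqrt n$ and, for all $0\le k\le n$,
\[
|Z_k-k\mu|\le r^{1/3}+kr^{-1/4},\qquad
|Z_n-Z_{n-k}-k\mu|\le r^{1/3}+kr^{-1/4}.
\]
The exponential martingale inequality gives
$\Prob(G^c)\le Ce^{-cr^{1/12}}=o(1/r)$. On $G$, Eq.~(19) shows that
$|\nabla\Gamma_t|\le Cr^{-3/8}$ on the ball $|\zeta|\le\ell(n+1)$. Also
$|\zeta_k-\frac kn\zeta_n|\le C(r^{1/3}+k_*r^{-1/4})$, where $k_*=\min(k,n-k)$.
Hence
\[
\Gamma_t(\zeta_k)=\Gamma_t(\tfrac kn\zeta_n)+O(r^{-1/24}+k_*r^{-5/8}).
\]
Along the straight segment from $0$ to $\zeta_n$, the error formula for linear
interpolation gives
\[
\Gamma_t(\tfrac kn\zeta_n)=(1-\tfrac kn)\Gamma_t(0)+\tfrac kn\Gamma_t(\zeta_n)
-(\kappa+o(1))\,\frac{k(n-k)}{2N}.
\]
Put $s_0=\kappa n/2N$, so that $1/r\asymp1/n+s_0^2$. Since $k_*\le2k(n-k)/n$, we
have on $G$, uniformly in $0\le k\le n$,
\begin{equation}
d_k=a+\frac kn(b-a)+W_k-\frac knW_n
+\big[s_0+o(r^{-1/2})\big]\frac{k(n-k)}n+o(1). \tag{21}
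\end{equation}
Moreover $d_{-1}=a-\xi_0+o(1)$ and $d_{n+1}=b+\xi_{n+1}+o(1)$.

The steps $\xi_0$ and $\xi_{n+1}$ are independent of the others. Up to $o(1/r)$,
the probability $\Prob(E\cap G_0)$ thus lies between the two values of
\[
\Prob\big(\xi\ge a\mp o(1)\big)\;\Prob\big(-\xi\ge b\mp o(1)\big)\;
\Pi_n\big(a\pm o(1),\,b\pm o(1),\,s_0\pm o(r^{-1/2})\big).
\]
By the lemma, $r\,\Prob(E\cap G_0)$ is uniformly bounded, and for each $\omega$
and almost every $(a,b)$,
\[
\Prob(E\cap G_0)=\frac{2\,\Theta(z_0)}{\sigma^2n}\;
U(a)\,\Prob(\xi\ge a)\;\hat U(b)\,\Prob(-\xi\ge b)+o(1/r),\qquad
z_0=\frac{\kappa n^{3/2}}{\sigma N}.
\]
Dominated convergence applies in Eq.~(20). By Eq.~(13), the integrals over $a$ and
$b$ each give $\sigma^2/2$. Therefore
\[
f_N(n+1)\sim\frac{|\mu|N^{d-1}}{2n^2}\int\frac{\sigma^2}{\kappa}\,
\Theta(z_0)\,m(d\omega),
\]
and division by $\Phi_N$ proves Eq.~(6).

%%%\section{Concluding Remarks}

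To summarize, the $n^{-3/2}$ law seen on hypercubes holds for all convex bodies
and all unbiased lattice walks of finite range, up to lengths of order $N^2$. A
bias does not remove the power law. In a box with a bias along one axis the
exponent stays at $3/2$, because the side faces are parallel to the drift. On a
curved surface only a strip of relative width $n^{-1/2}$ around the rim is close
enough to parallel, and the exponent becomes $2$. The crossover occurs when the sag
$n^2/N$ of a chord equals the transverse fluctuation $\sqrt n$. We have not treated
the local law of biased walks at $n$ of order $N$, or unbounded steps, and the
pointwise form of Eq.~(6) relies on the random placement of the body relative to
the lattice.

Two features may be of wider interest. First, the distribution carries information
that is absent from Cauchy's mean. The two branches of Eq.~(7) measure the averages
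of $\sigma^2/\kappa$ and of $\kappa$ over the rim, so residence times probe both
transverse diffusion and curvature. Second, $\Theta$ also occurs in the critical
random graph, whose components are excursions of Brownian motion with a parabolic
drift~\cite{aldous}. The intensity of component sizes found by Janson and
Spencer~\cite{spencer}, integrated over the critical window, is
$x^{-3}\Theta(x^{3/2})$. In the present problem the position of the entry point
near the rim plays the role of the window parameter.

\end{document}
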